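\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A variational proof of dimerization in $O(n)$ quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bj\"ornberg, M\"uhlbacher,
Nachtergaele and Ueltschi that $O(n)$-invariant spin chains dimerize in an
open region of parameters when $n$ is large. The proof compares the ground
state energies of odd and even chains, using only the variational principle
and a partial fraction decomposition. It gives explicit constants, and it
allows perturbations without $O(n)$ symmetry.
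\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A spin chain dimerizes when its ground state pairs each spin preferentially
with one of its two neighbors, although the interaction makes no distinction
between them. Bj\"ornberg, M\"uhlbacher, Nachtergaele and Ueltschi
\cite{BMNU} proved that this happens for an open set of $O(n)$-invariant
interactions when $n$ is large. Their proof passes to a signed measure on
loops in space-time and controls it with a cluster expansion. We prove their
main result (Theorem \ref{thm main}) directly on the Hilbert space of a
finite chain. It follows from a statement about general interactions
(Theorem \ref{thm general}), which rests on one fact: adding a site to an even
chain can lower the ground state energy only slightly.

The chains are defined in Section \ref{sec model}; the results and earlier
work are discussed in Section \ref{sec result}, and the method in Section
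\ref{sec method}. Section \ref{sec energies} contains two elementary energy
bounds. The estimate for odd chains is proved in Section \ref{sec odd}, and
dimerization is deduced in Section \ref{sec dimer}. No result from the
literature is needed in the proofs.

\subsection{The $O(n)$-invariant chains}
\label{sec model}

Let $|1\rangle,\dots,|n\rangle$ be an orthonormal basis of $\C^n$. On
$\C^n\otimes\C^n$, let $T$ exchange the two factors and let
\begin{equation}\label{def Q}
Q=|\psi\rangle\langle\psi|,\qquad
\psi=\frac1{\sqrt n}\sum_{\alpha=1}^n|\alpha,\alpha\rangle .
\end{equation}
Both operators commute with $R\otimes R$ for every real orthogonal matrix
$R$. The interactions studied in \cite{BMNU} are $uT+vQ$, and the theorem
concerns a neighborhood of $(u,v)=(0,-1)$. We normalize $v=-1$, so the
Hamiltonian on the sites $\{-\ell+1,\dots,\ell\}$ is
\begin{equation}\label{ham}
H_\ell=\sum_{x=-\ell+1}^{\ell-1}\bigl(uT_{x,x+1}-Q_{x,x+1}\bigr).
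\end{equation}
We write
$\langle X\rangle_{\ell,\beta,u}=\Tr Xe^{-\beta H_\ell}/\Tr e^{-\beta H_\ell}$.
Correlations are measured with the generators
\[
L^{\alpha,\alpha'}=|\alpha\rangle\langle\alpha'|-|\alpha'\rangle\langle\alpha|,
\qquad 1\le\alpha<\alpha'\le n .
\]

\subsection{Results about dimerization}
\label{sec result}

The following is \cite[Theorem 1.1]{BMNU}, with explicit constants. We take
$\ell\ge2$ so that the site $-1$ belongs to the chain.

\begin{theorem}\label{thm main}
Let $n>800$ and $|u|<1/800$. For all $\ell\ge2$ and
$1\le\alpha<\alpha'\le n$,
\[
\lim_{\beta\to\infty}\Bigl[
\langle L_0^{\alpha,\alpha'}L_1^{\alpha,\alpha'}\rangle_{\ell,\beta,u}
-\langle L_{-1}^{\alpha,\alpha'}L_0^{\alpha,\alpha'}\rangle_{\ell,\beta,u}\Bigr]
\quad
\begin{cases}
\ >1/n&\text{if $\ell$ is odd,}\\
\ <-1/n&\text{if $\ell$ is even.}
\end{cases}
\]
\end{theorem}

In particular, subsequential limits along odd and along even $\ell$ give
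different ground states of the infinite chain. In \cite{BMNU} the bound is
written as a constant $c>0$ independent of $\ell$. That constant has to
depend on $n$, and the order $1/n$ is optimal: we show in Section
\ref{sec corr} that the limit never exceeds $2/(n-1)$ in absolute value.

For $u=0$, dimerization was proved by Nachtergaele and Ueltschi \cite{NU} for
$n\ge17$, and by Aizenman, Duminil-Copin and Warzel \cite{ADW} for $n\ge3$.
Both papers use the loop representation of \cite{AN}. Small $u$ of either
sign was reached in \cite{BMNU}. Later, Bj\"ornberg and Ryan \cite{BR} treated
every $u\le0$ in \eqref{ham}, for $n$ large depending on $u$, by adapting a
probabilistic method of \cite{DPSS}. Their argument needs a positive loop
measure, so it does not cover $u>0$. The papers \cite{BMNU,BR} also prove
a spectral gap and exponential decay of correlations. We do not address these
two further results.

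Our proof uses only that $Q$ is a projection whose copies on adjacent bonds
are almost orthogonal. So let $Q$ be \emph{any} nonzero orthogonal projection
on $\C^n\otimes\C^n$, and let $W$ be any self-adjoint operator on that space.
Write $Q_x$, $W_x$ for their copies on the bond $(x,x+1)$. On the sites
$\{1,\dots,N\}$, define
\begin{equation}\label{ham general}
H^{(N)}=\sum_{x=1}^{N-1}h_x,\qquad h_x=-Q_x+W_x ,
\end{equation}
and set
\[
\kappa=\|Q_1Q_2\|,\qquad w=\|W\|,\qquad \eps=\kappa+w .
\]
A ground state is any density matrix supported on the lowest eigenspace.

\begin{theorem}\label{thm general}
Let $N$ be even and let $\langle\cdot\rangle$ be a ground state of $H^{(N)}$.
For $1\le x\le N-1$,
\[
\langle Q_x\rangle\ge1-80\eps\quad\text{if $x$ is odd},\qquad
\langle Q_x\rangle\le81\eps\quad\text{if $x$ is even}.
\]
\end{theorem}

No symmetry of $W$ is assumed. For translation-invariant nearest-neighbor
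perturbations, this confirms the expectation expressed in
\cite[Section 1.4]{BMNU} that dimerization does not require $O(n)$ invariance.
The theorem also applies to the second model of \cite{BMNU}, where $Q$ is the
$SU(2)$ singlet projection; see Appendix \ref{app P}.

\subsection{The method and its sources}
\label{sec method}

Think of $Q_x=1$ as a dimer on the bond $x$. It has energy $-1$, and adjacent
dimers nearly exclude each other. An odd chain must leave some spin unpaired.
If we can locate this spin, we can remove it and join the two remaining pieces,
at an energy cost $O(\eps)$. The difficulty is that measuring all the bonds
could cost energy proportional to $\eps N$. Instead we multiply the
ground state by an operator $A(m)$ that changes the weight of a dimer at $x$ by
a factor $1+O(1/|m-x|)$. The cost is quadratic in these changes, so it is
$O(\eps)$ uniformly in $N$. The operator is chosen so that the resulting
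states, averaged over $m$, form \emph{exactly} a mixture of states with an
unpaired spin at a known site.

Several ingredients are borrowed. The difference between the energies of odd
and even chains is the usual measure of the soliton energy in numerical work,
see for instance \cite{APSA}. Joining the two pieces shifts one of them by a
site, and shifts are also used for the contours in \cite{BMNU}. The identity
\eqref{double comm} is a form of the IMS localization formula \cite{CFKS},
written with a Combes--Thomas conjugation \cite{CT}. On each joint eigenspace
of the odd-bond projections, $A(z)$ is, up to an affine change of variable, the
Cauchy transform of Kerov's transition measure of a Young diagram \cite{Ker}.
The relation \eqref{orth} is the isometry property of the discrete Hilbert
transform \cite{Tit}. To our knowledge these tools have not been combined in
this way before. A different operator approach to symmetry breaking is due to
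Yin and Lucas \cite{YL}; it requires a macroscopic energy barrier, which
chains do not have.

\section{Ground state energies and unpaired spins}
\label{sec energies}

We work with the Hamiltonian \eqref{ham general}. Let $E_N$ be its lowest
eigenvalue, with $E_0=E_1=0$. Since $h_x\le w$, a product of two ground states
is a trial state showing that
\begin{equation}\label{glue}
E_{a+b}\le E_a+E_b+w\qquad(a,b\ge0).
\end{equation}
Note also that $\|Q_xQ_{x\pm1}\|=\kappa\le1$.

Let $N$ and $y\in\{1,\dots,N\}$ be odd. We say that a vector $\Phi$ is
\emph{unpaired at $y$} if
\[
Q_{y-2}\Phi=\Phi\quad(\text{when }y\ge3)\qquad\text{and}\qquad
Q_y\Phi=0\quad(\text{when }y\le N-2).
\]
In words, the left neighbor of $y$ is already taken, and $y$ forms no dimer
with its right neighbor.

\begin{lemma}\label{lem unpaired}
If $\Phi$ is unpaired at $y$, then
$\langle\Phi,H^{(N)}\Phi\rangle\ge(E_{N-1}-3\eps)\|\Phi\|^2$.
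\end{lemma}

\begin{proof}
Delete from $H^{(N)}$ the terms $h_{y-1}$ and $h_y$, when present. What remains
describes two independent chains of lengths $y-1$ and $N-y$. By \eqref{glue} it
is at least $E_{y-1}+E_{N-y}\ge E_{N-1}-w$. For the deleted terms we have
$Q_y\Phi=0$ and $\|Q_{y-1}\Phi\|=\|Q_{y-1}Q_{y-2}\Phi\|\le\kappa\|\Phi\|$, so
together they contribute at least $-(\kappa^2+2w)\|\Phi\|^2$. Finally,
$\kappa^2+3w\le3\eps$.
\end{proof}

\section{Chains of odd length}
\label{sec odd}

\begin{proposition}\label{pro odd}
For every odd $N$ we have $E_N\ge E_{N-1}-38\eps$.
\end{proposition}

The case $N=1$ is trivial. In this section we fix an odd $N\ge3$, write
$H=H^{(N)}$, and choose a vector $\Psi\ne0$ with $H\Psi=E_N\Psi$.

\subsection{The trial states}

The projections $Q_1,Q_3,\dots,Q_{N-2}$ act on disjoint bonds, so they commute.
Define
\begin{equation}\label{def A}
A(z)=\frac1{z-1}\prod_{x=1,3,\dots,N-2}D_x(z),\qquad
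D_x(z)=1+\frac{2Q_x}{z-x-2}.
\end{equation}

\begin{lemma}\label{lem residues}
There are vectors $\Phi_y$, with $\Phi_y$ unpaired at $y$, such that
\[
A(z)\Psi=\sum_{y=1,3,\dots,N}\frac{\Phi_y}{z-y}.
\]
\end{lemma}

\begin{proof}
The rational function $A(z)\Psi$ vanishes at infinity. Its only possible poles
are $y=1,3,\dots,N$, and they are simple because each comes from a single
factor in \eqref{def A}. This gives the formula, with $\Phi_y$ the residue at
$y$. When $y\ge3$, the singular factor is $D_{y-2}$, whose residue is
$2Q_{y-2}$. When $y\le N-2$, one of the regular factors is $D_y(y)=1-Q_y$. All
factors commute, so $\Phi_y$ is unpaired at $y$.
\end{proof}

Our trial states are the vectors $A(m)\Psi$ with $m$ an even integer. The
eigenvalues of $D_x(m)$ belong to $\{1,\frac{m-x}{m-x-2}\}$. Since $m-x$ is
odd, $A(m)$ is well defined, self-adjoint and invertible.

\subsection{Energy of the trial states}

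\begin{lemma}\label{lem cost}
For every even integer $m$, the vector $\Phi=A(m)\Psi$ satisfies
\[
\langle\Phi,H\Phi\rangle\le(E_N+35\eps)\|\Phi\|^2 .
\]
\end{lemma}

\begin{proof}
We omit the argument $m$. We have $AHA^{-1}\Phi=E_N\Phi$, and the adjoint of
$AHA^{-1}$ is $A^{-1}HA$. Since $[A,[A^{-1},X]]=2X-AXA^{-1}-A^{-1}XA$ for any
$X$, it follows that
\begin{equation}\label{double comm}
\langle\Phi,(H-E_N)\Phi\rangle
=\tfrac12\bigl\langle\Phi,[A,[A^{-1},H]]\,\Phi\bigr\rangle .
\end{equation}
We bound the norm of the double commutator.

First we discard terms that commute with $A$. Put $Q_N=0$ and $D_N=1$. For odd
$x\le N-2$, let $\Pi_x=(1-Q_x)(1-Q_{x+2})$ and write
\[
h_x+h_{x+1}=-Q_x-\Pi_xQ_{x+1}\Pi_x+V_x,
\]
where
\[
V_x=W_x+W_{x+1}-(1-\Pi_x)Q_{x+1}-\Pi_xQ_{x+1}(1-\Pi_x).
\]
The operators $Q_x$ and $\Pi_xQ_{x+1}\Pi_x$ commute with all the odd-bond
projections, hence with $A$. The operator $V_x$ commutes with all factors of $A$
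except possibly $D_x$ and $D_{x+2}$. With $B_x=D_xD_{x+2}$, we get
\begin{equation}\label{local}
[A,[A^{-1},H]]=\sum_{x=1,3,\dots,N-2}[B_x,[B_x^{-1},V_x]].
\end{equation}

Next we bound $V_x$. From $1-\Pi_x\le Q_x+Q_{x+2}$ we obtain
\[
\|(1-\Pi_x)Q_{x+1}\|^2=\|Q_{x+1}(1-\Pi_x)Q_{x+1}\|\le2\kappa^2 .
\]
Thus the last two terms of $V_x$ have norm at most $\sqrt2\,\kappa$ each. Their
ranges are orthogonal, so $\|V_x\|\le2w+2\kappa=2\eps$.

For self-adjoint $B$, let $d(B)$ be the difference between its largest and
smallest eigenvalues. Subtracting their midpoint from $B$ shows that
$\|[B,X]\|\le d(B)\|X\|$. With $t=m-x-2$, which is odd, the eigenvalues of $B_x$
are among
\[
1,\qquad\frac{t+2}t,\qquad\frac t{t-2},\qquad\frac{t+2}{t-2}.
\]
For $t=\pm1$ these numbers are $\{\pm1,\pm3\}$ or $\{\pm1,\pm\frac13\}$, so
$d(B_x)\,d(B_x^{-1})\le12$. For $|t|\ge3$ they are positive and lie between $1$
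and $\frac{t+2}{t-2}$, so
\[
d(B_x)\,d(B_x^{-1})\le\frac4{|t-2|}\cdot\frac4{|t+2|}
=\frac4{|t|-2}-\frac4{|t|+2}.
\]
Each value of $t$ occurs at most once in \eqref{local}, and the sum telescopes:
\[
\tfrac12\bigl\|[A,[A^{-1},H]]\bigr\|
\le\eps\sum_xd(B_x)\,d(B_x^{-1})
\le2\eps\Bigl(12+4+\frac43\Bigr)\le35\eps .\qedhere
\]
\end{proof}

\subsection{Averaging the trial states}

\begin{proof}[Proof of Proposition \ref{pro odd}]
For odd integers $y,y'$,
\begin{equation}\label{orth}
\sum_{m\in2\Z}\frac1{(m-y)(m-y')}=\frac{\pi^2}4\,\delta_{y,y'} .
\end{equation}
Indeed, for $y=y'$ this is the sum of $t^{-2}$ over all odd $t\in\Z$. For
$y\ne y'$ the summand is $\frac1{y-y'}(\frac1{m-y}-\frac1{m-y'})$, and the sum
telescopes to zero. By Lemma \ref{lem residues} and \eqref{orth}, every
operator $X$ satisfies
\[
\sum_{m\in2\Z}\bigl\langle A(m)\Psi,X\,A(m)\Psi\bigr\rangle
=\frac{\pi^2}4\sum_y\langle\Phi_y,X\Phi_y\rangle ,
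\]
with an absolutely convergent series on the left. Take $X=H-E_N-35\eps$. Every
term on the left is nonpositive, by Lemma \ref{lem cost}. Applying Lemma
\ref{lem unpaired} on the right, we find
\[
0\ge(E_{N-1}-E_N-38\eps)\sum_y\|\Phi_y\|^2 .
\]
The last sum is positive because $A(0)\Psi\ne0$.
\end{proof}

\section{Proof of dimerization}
\label{sec dimer}

\subsection{Strong and weak bonds}

\begin{proof}[Proof of Theorem \ref{thm general}]
Let $x$ be odd. Deleting the bond $x$ leaves two chains of odd lengths $x$ and
$N-x$. By Proposition \ref{pro odd},
\[
E_N=\langle H^{(N)}\rangle\ge E_x+E_{N-x}+\langle h_x\rangle
\ge E_{x-1}+E_{N-x-1}-76\eps-w-\langle Q_x\rangle .
\]
On the other hand, $E_2\le-1+w$ because $Q\ne0$. Using \eqref{glue} twice,
\[
E_N\le E_{x-1}+E_2+E_{N-x-1}+2w\le E_{x-1}+E_{N-x-1}-1+3w .
\]
Hence $\langle Q_x\rangle\ge1-76\eps-4w\ge1-80\eps$.

Now let $x$ be even, and put $M=Q_{x-1}+Q_x$. For any vector $\Phi$,
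\[
\|M\Phi\|^2\le\|Q_{x-1}\Phi\|^2+\|Q_x\Phi\|^2+2\kappa\|Q_{x-1}\Phi\|\|Q_x\Phi\|
\le(1+\kappa)\langle\Phi,M\Phi\rangle .
\]
So $M\le1+\kappa$, and
$\langle Q_x\rangle\le1+\kappa-\langle Q_{x-1}\rangle\le81\eps$.
\end{proof}

\subsection{Correlations in the $O(n)$ chain}
\label{sec corr}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $Q$ as in \eqref{def Q} and $W=uT$. The map
$(\langle\psi|\otimes1)(1\otimes|\psi\rangle)$ from $\C^n$ to $\C^n$ is $1/n$
times the identity. Therefore $\kappa=1/n$ and $\eps=1/n+|u|<1/400$.

Relabel the sites as $1,\dots,N$ with $N=2\ell$. The bonds $(0,1)$ and $(-1,0)$
become the bonds $\ell$ and $\ell-1$. As $\beta\to\infty$, the Gibbs state
converges to the normalized projection onto the lowest eigenspace. This is a
ground state $\langle\cdot\rangle$, and it is invariant under simultaneous
permutations of the basis vectors at all sites. Hence
$C_x=\langle L_x^{\alpha,\alpha'}L_{x+1}^{\alpha,\alpha'}\rangle$ does not
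depend on $\alpha<\alpha'$. Since
\[
\sum_{\alpha<\alpha'}L^{\alpha,\alpha'}\otimes L^{\alpha,\alpha'}
=\sum_{\alpha,\alpha'}\bigl(|\alpha,\alpha\rangle\langle\alpha',\alpha'|
-|\alpha,\alpha'\rangle\langle\alpha',\alpha|\bigr)=nQ-T,
\]
we have
\begin{equation}\label{corr}
C_x=\frac2{n(n-1)}\,\bigl\langle nQ_x-T_{x,x+1}\bigr\rangle .
\end{equation}
For $x$ odd and $x'$ even, Theorem \ref{thm general} and $\|T\|=1$ give
\[
C_x-C_{x'}\ge\frac2{n-1}\Bigl(1-161\eps-\frac2n\Bigr)
\ge\frac2{n-1}(1-163\eps)>\frac1n .
\]
Take $(x,x')=(\ell,\ell-1)$ if $\ell$ is odd, and $(x,x')=(\ell-1,\ell)$ if
$\ell$ is even.
\end{proof}

The spectrum of $nQ-T$ lies in $[-1,n-1]$. So \eqref{corr} also gives
$|C_x-C_{x'}|\le2/(n-1)$ for all $n\ge2$ and all $u$, as claimed after Theorem
\ref{thm main}.

\appendix

\section{The interaction $uT-P$}
\label{app P}

Let $n=2S+1$, let $S^{(1)},S^{(2)},S^{(3)}$ be the spin matrices, and let $P$ be
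the projection onto the singlet
$\phi=n^{-1/2}\sum_{\alpha=-S}^S(-1)^{S-\alpha}|\alpha,-\alpha\rangle$, written
in the standard eigenbasis of $S^{(3)}$.

\begin{theorem}\label{thm P}
Let $n>64000$, $|u|<1/64000$ and $\ell\ge2$. In every ground state of the chain
\eqref{ham} with $P$ in place of $Q$, and for $i=1,2,3$,
\[
(-1)^\ell\Bigl[\langle S_0^{(i)}S_1^{(i)}\rangle
-\langle S_{-1}^{(i)}S_0^{(i)}\rangle\Bigr]>S^2/8 .
\]
\end{theorem}

This is \cite[Theorem 1.3]{BMNU}, except that the two parities of $\ell$ are
interchanged relative to the statement in the arXiv version. The sign above is
the one expected, since the two spins of a singlet are negatively correlated.

\begin{proof}
The map $(\langle\phi|\otimes1)(1\otimes|\phi\rangle)$ is $\pm1/n$ times the
identity, so again $\kappa=1/n$. Relabel the sites as in Section
\ref{sec corr}, and let $x$ be odd. Theorem \ref{thm general} gives
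$\langle1-P_x\rangle\le80\eps<1/400$. Writing
$X-P_xXP_x=(1-P_x)X+P_xX(1-P_x)$ and using the Cauchy--Schwarz inequality, we
get
\[
|\langle X\rangle-\langle P_xXP_x\rangle|\le\|X\|/10
\]
for every operator $X$. The operators $X_y=S_y^{(i)}S_{y+1}^{(i)}$ have norm
$S^2$, and
\[
P_xX_xP_x=-\tfrac13S(S+1)P_x,\qquad P_xX_{x\pm1}P_x=0 .
\]
Hence
$\langle X_{x\pm1}\rangle-\langle X_x\rangle
\ge\frac{399}{1200}S(S+1)-\frac15S^2>S^2/8$.
Take for $x$ the odd one among $\ell-1$ and $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADW}
M. Aizenman, H. Duminil-Copin, S. Warzel,
\emph{Dimerization and N\'eel order in different quantum spin chains through a
shared loop representation},
Ann. Henri Poincar\'e 21, 2737--2774 (2020).

\bibitem{AN}
M. Aizenman, B. Nachtergaele,
\emph{Geometric aspects of quantum spin states},
Commun. Math. Phys. 164, 17--63 (1994).

\bibitem{APSA}
D. Augier, D. Poilblanc, E. S{\o}rensen, I. Affleck,
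\emph{Dynamical effects of phonons on soliton binding in spin-Peierls systems},
arXiv:cond-mat/9802053 (1998).

\bibitem{BMNU}
J.E. Bj\"ornberg, P. M\"uhlbacher, B. Nachtergaele, D. Ueltschi,
\emph{Dimerization in quantum spin chains with $O(n)$ symmetry},
Commun. Math. Phys. 387, 1151--1189 (2021); arXiv:2101.11464.

\bibitem{BR}
J.E. Bj\"ornberg, K. Ryan,
\emph{Dimerization in $O(n)$-invariant quantum spin chains},
arXiv:2506.06103 (2025).

\bibitem{CT}
J.M. Combes, L. Thomas,
\emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger
operators},
Commun. Math. Phys. 34, 251--270 (1973).

\bibitem{CFKS}
H.L. Cycon, R.G. Froese, W. Kirsch, B. Simon,
\emph{Schr\"odinger Operators}, Springer (1987), Chapter 3.

\bibitem{DPSS}
H. Duminil-Copin, R. Peled, W. Samotij, Y. Spinka,
\emph{Exponential decay of loop lengths in the loop $O(n)$ model with large $n$},
Commun. Math. Phys. 349, 777--817 (2017).

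\bibitem{Ker}
S.V. Kerov,
\emph{Transition probabilities for continual Young diagrams and the Markov
moment problem},
Funct. Anal. Appl. 27, 104--117 (1993).

\bibitem{NU}
B. Nachtergaele, D. Ueltschi,
\emph{A direct proof of dimerization in a family of $SU(n)$-invariant quantum
spin chains},
Lett. Math. Phys. 107, 1629--1647 (2017).

\bibitem{Tit}
E.C. Titchmarsh,
\emph{Reciprocal formulae involving series and integrals},
Math. Z. 25, 321--347 (1926).

\bibitem{YL}
C. Yin, A. Lucas,
\emph{Robust symmetry breaking in gapless quantum magnets},
arXiv:2603.13212 (2026).

\end{thebibliography}

\end{document}
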